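\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ch}{\operatorname{ch}}

\title{Cellular structure and decomposition numbers of $q$-Brauer algebras via quantum groups of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $q$-Brauer algebra is cellular over every commutative ring, with no condition on its loop parameter, and we identify its cellular structure. For every integer $N$, the algebra $Br_n(N)$ is isomorphic over $\Z[q^{\pm1/2}]$ to an idempotent truncation of a quotient of Lusztig's quantum group of type $D$. Its cell modules are weight spaces of parabolic Verma modules. From this we determine the decomposition matrices of $q$-Brauer algebras, in terms of Kazhdan--Lusztig polynomials, for all parameters in characteristic zero, roots of unity included, and in every characteristic when $q$ is not a root of unity. In the remaining case we express the decomposition numbers as multiplicities in Weyl modules.
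\end{abstract}

\section{Introduction}

Under Schur--Weyl duality the orthogonal groups are paired with the Brauer algebras $D_n(N)$ \cite{Br}. These algebras have two well-known deformations. One is the BMW-algebra. The other is Wenzl's $q$-Brauer algebra $Br_n(r,q)$ \cite{W}, which contains the Hecke algebra of type $A_{n-1}$.

Nguyen \cite{N1} proved that $Br_n(r,q)$ is cellular in the sense of \cite{GL} when the loop parameter $(r-1)/(q-1)$ is invertible. Under the same hypothesis he classified the simple modules and decided quasi-heredity, and in \cite{N2} he gave a cell basis of Murphy type. Rui, Si and Song \cite{RSS} constructed Jucys--Murphy elements and found the semisimplicity criterion, which Goodman and Wenzl \cite{GW} recently recovered by another method. Both papers again invert the loop parameter. A canonical basis was constructed in \cite{CS}, and a basis theorem for the corresponding category was proved in \cite{SSS}.

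Cellularity labels the simple modules, but it gives neither their dimensions nor their multiplicities in the cell modules. These numbers are known for the complex Brauer algebra \cite{Mar,CD}, and for BMW-algebras they were related to tilting modules in \cite{RS}. For $q$-Brauer algebras, the blocks and decomposition matrices with $q$ not a root of unity are named as a goal in \cite{RSS}. To our knowledge they have not been determined.

We solve this problem, and we also treat roots of unity. Write $q=v^2$. We first remove the invertibility hypothesis from the cellularity theorem (Theorem \ref{cell}). Our main result, Theorem \ref{main}, then says that for $r=q^N$ there are isomorphisms
\[
Br_n(N)\cong 1_\om\,\cS\,1_\om,\qquad C(\la)\cong M(\la)_\om
\]
over $\Z[v,v^{-1}]$. Here $\cS$ is a quotient of the modified quantum group of type $D_k$, $C(\la)$ is a cell module, and $M(\la)$ is a parabolic Verma module. Since the isomorphisms are integral, they can be specialized to any field. The decomposition numbers of $Br_n(N)$ are therefore decomposition numbers of the quantum group (Theorem \ref{dec}).

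If $q$ is not a root of unity, we show that in every characteristic these numbers are those of the complex Brauer algebra $D_n(N)$. If $q$ is a root of unity in characteristic zero, they are given by Kazhdan--Lusztig polynomials of affine type $D$, with no restriction on the order of $q$ (Theorem \ref{formula}). The parameters not covered by some $Br_n(N)$ reduce to Hecke algebras (Proposition \ref{nonint}). At roots of unity in positive characteristic we obtain an equality with Weyl module multiplicities, but no closed formula.

Several earlier ideas lie behind the main theorem. The Weyl group of type $D$ entered the theory of Brauer algebras in \cite{CDM}. Relations between Brauer algebras and parabolic category $\mathcal O$ were developed by Ehrig and Stroppel \cite{ES} and by Sam and Snowden \cite{SS}. The closest work is that of Sartori and Tubbenhauer \cite{ST}, whose $q$-Howe duality relates the quantum group of type $D$ to a web category containing the $q$-Brauer algebra, for generic $q$. What we add is the integral isomorphism, the identification of the cell modules, and their consequences. The proof is direct and does not use Howe duality.

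Section 2 collects facts on Hecke algebras and quantum groups. Section 3 treats the $q$-Brauer algebra over an arbitrary ring. The main theorem is proved in Section 4, and Section 5 contains the applications over a field.

\section{Basic definitions and preliminaries}

Put $A=\Z[v,v^{-1}]$, $K=\Q(v)$, $\eta=v-v^{-1}$ and $[a]=(v^a-v^{-a})/\eta$. Let $\Lambda_n$ be the set of partitions of $n,n-2,n-4,\dots$. If $v$ is a non-zero element of a field, $\ell$ denotes the least positive integer with $1+v^2+\dots+v^{2\ell-2}=0$, and $\ell=\infty$ if there is none. A partition $\la$ is \emph{$\ell$-restricted} if $\la_i-\la_{i+1}<\ell$ for all $i$.

\subsection{Hecke algebra}
The Hecke algebra $H_m$ has generators $T_1,\dots,T_{m-1}$, subject to the braid relations and $(T_i-v)(T_i+v^{-1})=0$. We use Murphy's cell basis $\{m^\la_{st}\}$ \cite{Ma}, formed with respect to the generators $-T_i^{-1}$, and write $S^\la$ for its cell modules. Thus each $T_i$ acts on $S^{(1^m)}$ by $v$. Over a field, the simple modules are the heads $D^\la$ of the $S^\la$ with $\la$ $\ell$-restricted. The module $S^\la$ has the same composition factors as the Murphy cell module for the generators $T_i$ labelled by the transpose $\la^t$.

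\subsection{The quantum group of type $D$}
Fix $k\ge4$. We take the simple roots of type $D_k$ to be
\[
\alpha_0=-\varepsilon_1-\varepsilon_2,\qquad \alpha_i=\varepsilon_i-\varepsilon_{i+1}\quad(1\le i<k).
\]
The node $0$ is joined only to the node $2$, and $\rho=(0,-1,\dots,1-k)$. The weight lattice is $X=\Z^k\cup(\frac12+\Z)^k$, and $W$ is the Weyl group.

Let $U$ be Lusztig's $A$-form of the quantum group, with divided powers $E_i^{(a)},F_i^{(a)}$, and let $\dot U$ be its modified form \cite{Lu}. All modules are weight modules, that is, unital $\dot U$-modules. The nodes $1,\dots,k-1$ define a Levi subalgebra $U(\fl)$ of type $\mathfrak{gl}_k$, with Weyl group $W_\fl$. Adjoining the $E_0^{(a)}$ gives the parabolic subalgebra $U(\fp)$.

Let $t_i$ be Lusztig's automorphism $T'_{i,-1}$. The $t_i$ satisfy the braid relations, and by \cite[8.20]{J}
\begin{equation}\label{tw}
t_w(E_i)=E_j,\quad t_w(F_i)=F_j\qquad\text{whenever } w\alpha_i=\alpha_j .
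\end{equation}

\begin{lem}\label{pbw}
For each root $\beta=-\varepsilon_i-\varepsilon_j$ there is $g_\beta\in\langle t_1,\dots,t_{k-1}\rangle$ with the following property. Put $E_\beta=g_\beta(E_0)$ and $F_\beta=g_\beta(F_0)$. Then $U^+$ is a free left $U^+(\fl)$-module on suitably ordered monomials in the $E_\beta^{(a)}$, and $U^-$ is a free right $U^-(\fl)$-module on the oppositely ordered monomials in the $F_\beta^{(a)}$.
\end{lem}
\begin{proof}
Take the PBW basis \cite[41.1]{Lu} for a reduced word of the longest element of $W$ that begins with a word for the longest element $w_\fl$ of $W_\fl$. The root vectors outside $U(\fl)$ have the form $t_{w_\fl}t_y(E_j)$, where $y$ is minimal in $W_\fl y$ and $y\alpha_j$ is a positive root outside $\fl$. These roots form one $W_\fl$-orbit, so $xy\alpha_j=\alpha_0$ for some $x\in W_\fl$. Since $t_xt_y=t_{xy}$, (\ref{tw}) gives $t_y(E_j)=t_x^{-1}(E_0)$. Take $g_\beta=t_{w_\fl}t_x^{-1}$.

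For $U^-$, apply the anti-automorphism which exchanges $E_i$ and $F_i$ and inverts $v$. It commutes with all $t_i$.
\end{proof}

\begin{lem}\label{comm}
Let $b=t_2t_3t_1^{-1}t_2^{-1}$. Both $E'=b(E_0)$ and $F'=b(F_0)$ commute with $E_0$ and $F_0$.
\end{lem}
\begin{proof}
By (\ref{tw}), $t_2^{-1}(E_0)=t_0(E_2)$ and $t_1^{-1}(E_2)=t_2(E_1)$. Hence $E'=g(E_1)$ for $g=t_2t_3t_0t_2$. Moreover $g(E_3)=t_2t_0t_3t_2(E_3)=t_2t_0(E_2)=E_0$. Likewise $F'=g(F_1)$ and $F_0=g(F_3)$. The claim follows because $E_1,F_1$ commute with $E_3,F_3$.
\end{proof}

\subsection{The algebra $\cS$ and parabolic Verma modules}\label{S}
Fix $N\in\Z$. From now on \emph{a vector $\nu\in\Z^k$ stands for the weight $\nu-\frac N2(1,\dots,1)$}. Its \emph{degree} is $|\nu|=\sum\nu_i$. Thus $E_0$ lowers both $\nu_1$ and $\nu_2$ by one, and
\[
(E_0F_0-F_0E_0)1_\nu=[N-\nu_1-\nu_2]1_\nu .
\]
Let $\cS_K$ be the quotient of $\dot U\otimes K$ by all weight idempotents other than the $1_\nu$ with $\nu\in\N^k$. Let $\cS\subset\cS_K$ be the image of $\dot U$, and let $\cS^\fl\subset \cS$ be the image of its Levi part.

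For $i\ge1$, the elements $E_i,F_i$ are nilpotent on each degree. So Lusztig's operators \cite[5.2]{Lu} give invertible elements $t_i1_\nu\in1_{s_i\nu}\cS^\fl1_\nu$. They satisfy the braid relations and $t_ixt_i^{-1}=t_i(x)$. (The proof of the latter in \cite[37.2]{Lu} uses only the local nilpotency of $E_i$ and $F_i$.) In particular $t_i$ commutes with $E_0$ and $F_0$ for $i\ne 2$. From the definition,
\begin{equation}\label{ti}
t_i1_\nu=1_\nu\ \text{ if }\nu_i=\nu_{i+1}=0,\qquad
vt_i1_\nu=(v-F_iE_i)1_\nu\ \text{ if }\nu_i=\nu_{i+1}=1 .
\end{equation}
If $(\nu_i,\nu_{i+1})=(0,1)$, then $t_i^{\pm1}1_\nu$ is $E_i1_\nu$ times a unit which depends only on the sign of the exponent. The same holds with $F_i$ if $(\nu_i,\nu_{i+1})=(1,0)$.

For $m\le k$ put $\om_m=(1^m,0^{k-m})$. By \cite{DG}, the degree $m$ part of $\cS^\fl$ is a quotient of the integral $q$-Schur algebra. We use the following facts on the Schur functor \cite{DG,Ma}.
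\begin{itemize}
\item The rule $T_i\mapsto vt_i1_{\om_m}$ defines a surjection $H_m\to1_{\om_m}\cS^\fl1_{\om_m}$.
\item If $V(\la)$ is the Weyl module of $U(\fl)$ for a partition $\la$ of $m$, then $V(\la)_{\om_m}\cong S^\la$.
\item Over a field, the simple head of $V(\la)$ has a non-zero $\om_m$-weight space if and only if $\la$ is $\ell$-restricted.
\end{itemize}

For an $\fl$-dominant weight $\la$, let $M(\la)=U\otimes_{U(\fp)}V(\la)$ be the parabolic Verma module. By Lemma \ref{pbw} it is the direct sum of the spaces $y\otimes V(\la)$, where $y$ runs over the monomials in the $F_\beta^{(a)}$. If $\la$ is a partition, then $M(\la)$ is $A$-free with weights in $\N^k$, so it is an $\cS$-module. If $\la$ is dominant for $D_k$, we write $\Delta(\la)$ for the Weyl module of $U$.

\begin{lem}\label{rank}
Let $k\ge n$, and let $\la$ be a partition of $m=n-2f$.

(a) The rank of $M(\la)_{\om_n}$ is $r_\la=\dfrac{n!}{2^ff!\,m!}\,\operatorname{rank}S^\la$.

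(b) If $N\ge n$, then $\la$ is dominant, and $M(\la)\to\Delta(\la)$ is bijective in all degrees $\le n$.
\end{lem}
\begin{proof}
(a) A monomial $y$ contributes exactly when its weight is a sum of $f$ vectors $\varepsilon_i+\varepsilon_j$ for disjoint pairs in $\{1,\dots,n\}$. Each such monomial contributes a weight space of $V(\la)$ conjugate to $V(\la)_{\om_m}$.

(b) We have $\la_1+\la_2\le N$, so $\la$ is dominant. The map is a surjection of free $A$-modules. Over $K$, its kernel is generated by a highest weight vector of weight $\la-(N+1-\la_1-\la_2)\alpha_0$. This weight has degree at least $2N+2-m>n$.
\end{proof}

\section{$q$-Brauer algebras}

\begin{defn}[\cite{W}]
Let $R$ be a commutative ring with units $v,z$ and an element $\delta$ such that $\eta\delta=z-z^{-1}$. For $n\ge2$, the \emph{$q$-Brauer algebra} $Br_n$ is generated by $T_1,\dots,T_{n-1}$ and $e$, subject to the relations of $H_n$ and
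\begin{itemize}
\item[$(E_1)$] $e^2=\delta e$;
\item[$(E_2)$] $T_1e=eT_1=ve$, \ $eT_2e=ze$, \ and $T_ie=eT_i$ for $i>2$;
\item[$(E_3)$] $b(ebe)=ebe=(ebe)b$, where $b=T_2T_3T_1^{-1}T_2^{-1}$.
\end{itemize}
We put $Br_0=Br_1=R$. We write $Br_n(N)$ for the case $R=A$, $z=v^N$, $\delta=[N]$.
\end{defn}

This is the normalization of \cite{RSS}. In \cite{N1} the parameters are $q=v^2$ and $r=z^2$, and the generators are $vT_i$ and $zv^{-1}e$. For $v=z=1$ we obtain the Brauer algebra $D_n(\delta)$.

For $m\ge 2$ put $u_m=(T_2T_3\cdots T_{m-1})(T_1^{-1}T_2^{-1}\cdots T_{m-2}^{-1})$. So $u_2=1$ and $u_4=b$. As in \cite{W}, define $e_{(0)}=1$ and $e_{(f+1)}=e\,u_{2f+2}\,e_{(f)}$.

Let $\iota:Br_{n-2}\to Br_n$ be the obvious homomorphism followed by conjugation by $u_n$. The braid relations give $\iota(T_i)=T_{i+2}$ and $u_m=b\,\iota(u_{m-2})$ for $4\le m\le n$. Hence $\iota(e)=beb^{-1}$.

The relations below are known from \cite{W,N1}. We derive them without dividing by $\delta$.

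\begin{lem}\label{shift}
(a) The element $e$ commutes with $\iota(Br_{n-2})$, and $e\,\iota(e)=ebe$.

(b) $e_{(f+1)}=e\,\iota(e_{(f)})$.

(c) The element $e_{(f)}$ commutes with $T_i$ for $i>2f$. It is annihilated on the left by $T_{2j-1}-v$ for $j\le f$, and by $T_{2j+1}T_{2j}-T_{2j-1}T_{2j}$ for $j<f$. The reversed expressions annihilate it on the right.

(d) $Br_n=\sum_fH_ne_{(f)}H_n$.
\end{lem}
\begin{proof}
(a) The Hecke relations give
\[
b-b^{-1}=\eta\, T_2(T_1-T_3)T_2^{-1}=\eta\,(T_1^{-1}T_2T_1-T_3^{-1}T_2T_3).
\]
So $eb^{-1}e=ebe$ by $(E_2)$. By $(E_3)$, both $e\cdot beb^{-1}$ and $beb^{-1}\cdot e$ are then equal to $ebe$. Also $e$ commutes with each $\iota(T_i)$.

(b) This is clear for $f=0$. By induction and (a),
\[
e_{(f+1)}=e\,b\,\iota(u_{2f})\,e\,\iota(e_{(f-1)})=e\,\iota(e\,u_{2f}\,e_{(f-1)})=e\,\iota(e_{(f)}).
\]

(c) By (a) and (b), $e_{(f)}$ is the product of the commuting elements $e,\iota(e),\dots,\iota^{f-1}(e)$. So everything follows from $(E_2)$ and the two identities
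\[
T_1T_2e_{(2)}=T_3T_2e_{(2)},\qquad e_{(2)}T_2T_1=e_{(2)}T_2T_3 .
\]
The second is a restatement of $e_{(2)}b=e_{(2)}$. From $be_{(2)}=e_{(2)}$ we get $T_1^{-1}T_2^{-1}e_{(2)}=T_3^{-1}T_2^{-1}e_{(2)}$. The first identity follows by substituting $T_i^{-1}=T_i-\eta$ and using $T_1e_{(2)}=T_3e_{(2)}$.

(d) The double cosets of $S_2\times S_{n-2}$ in $S_n$ have minimal representatives $1$, $s_2$ and $s_2s_3s_1s_2$, as far as these are defined. So $1,T_2,b$ generate $H_n$ as a bimodule over $H_2\otimes H_{n-2}$. Therefore $eH_ne\subset e\,\iota(Br_{n-2})$. By (a), $H_n+H_ne\,\iota(Br_{n-2})H_n$ is then a subalgebra, and so it equals $Br_n$. Now use induction and (b).
\end{proof}

Let $m=n-2f$, and regard $H_m$ as acting on the strands $2f+1,\dots,n$. Let $\mathcal D_f$ be the set of $n!/(2^ff!\,m!)$ permutations denoted $B^*_{f,n}$ in \cite{N1}. The quotient of $H_n$ by the left ideal generated by the left annihilators in Lemma \ref{shift}(c) is spanned by the $T_dH_m$ with $d\in\mathcal D_f$. This holds over $A$; see \cite[Lemma 1.5]{W} and \cite[Corollary 4.3, Lemma 4.4]{N1}.

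\begin{thm}\label{cell}
For every commutative ring $R$ and all parameters, $Br_n$ is cellular, with cell basis
\[
T_d\,e_{(f)}\,m^\la_{st}\,T_{d'^{-1}}\qquad(\la\vdash n-2f,\ \ d,d'\in\mathcal D_f,\ \ s,t\text{ standard of shape }\la).
\]
\end{thm}
\begin{proof}
By base change, we may work over the domain $\Z[v^{\pm1},z^{\pm1},\delta]/(\eta\delta-z+z^{-1})$. The listed elements span $Br_n$, by Lemma \ref{shift}(c),(d) and the preceding paragraph. Over the fraction field $\Q(v,z)$ they form a cell basis, by \cite[Section 4]{N1} (see also \cite{N2}). Hence they form a basis over the domain, and their structure constants lie in it. So the cell axioms hold there too.
\end{proof}

Let $J_f$ be the ideal generated by $e_{(f)}$. It is spanned by the basis elements with index at least $f$. The bimodule $Y_f=(Br_ne_{(f)}+J_{f+1})/J_{f+1}$ is free over $H_m$ with basis $\{T_de_{(f)}\}$. The cell modules are
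\[
C(\la)=Y_f\otimes_{H_m}S^\la\qquad(\la\in\Lambda_n,\ |\la|=m=n-2f).
\]
Thus $C(\la)$ has rank $r_\la$. Over a field, it has the same composition factors as the cell module labelled by $\la^t$ in \cite{N2,RSS}.

\section{Cellular structure of $Br_n(N)$ and the quantum group}

In this section $N\in\Z$ is arbitrary and $k\ge\max(n,4)$. For $m\le k$ put $B_m=1_{\om_m}\cS1_{\om_m}$. We use the symbols $b$ and $u_m$ also for the corresponding words in the $t_i$. These words have exponent sum zero, so they are unaffected by the factor $v$ in the next lemma.

\begin{lem}\label{hom}
There is an algebra homomorphism $\phi:Br_m(N)\to B_m$ with
\[
\phi(T_i)=vt_i1_{\om_m},\qquad\phi(e)=F_0E_01_{\om_m}.
\]
\end{lem}
\begin{proof}
We may assume $m\ge 2$. Write $\om=\om_m$. We display a weight by its first entries, the others being those of $\om$. The Hecke relations hold by Section \ref{S}.

Let $\nu=(0,0,\dots)=\om+\alpha_0$. For $i\neq2$ the element $t_i$ commutes with $E_0$ and $F_0$, and $t_11_\nu=1_\nu$. This gives the relations between $e$ and $T_i$ for $i\ne2$. Since $E_01_\nu=0$, we have
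\begin{equation}\label{loop}
E_0F_01_\nu=[N]1_\nu ,
\end{equation}
which gives $(E_1)$. If $m\ge3$, then $F_21_\nu=0$ and $E_0E_21_\nu=0$. Hence
\begin{equation}\label{zig}
E_0(v-F_2E_2)F_01_\nu=v[N]1_\nu-F_2E_0F_0E_21_\nu=(v[N]-[N-1])1_\nu=v^N1_\nu .
\end{equation}
This completes $(E_2)$.

Now let $m\ge4$ and $\nu'=(0,0,0,0,\dots)$. By (\ref{ti}), $b1_{\nu'}=1_{\nu'}$. Moreover,
\begin{equation}\label{bb}
b\text{ and }b^{-1}\text{ agree on the weights }(0,0,1,1,\dots)\text{ and }(1,1,0,0,\dots).
\end{equation}
Indeed $b^{-1}=t_2t_1t_3^{-1}t_2^{-1}$. On the weight $(0,1,0,1,\dots)$, the elements $t_3t_1^{-1}$ and $t_1t_3^{-1}$ are the same multiple of $E_1E_3$. On $(1,0,1,0,\dots)$ they are the same multiple of $F_1F_3$.

By Lemma \ref{comm}, $y:=\phi(e)\,b\,\phi(e)\,b^{-1}$ equals $F_0F'E_0E'1_\om$. By (\ref{bb}) and Lemma \ref{comm},
\begin{align*}
E_0E'b1_\om&=E_0bE_01_\om=bE_0b^{-1}E_01_\om=E_0E'1_\om,\\
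bF_0F'1_{\nu'}&=bF_0bF_01_{\nu'}=bF_0b^{-1}F_01_{\nu'}=F_0F'1_{\nu'}.
\end{align*}
So $yb=y=by$, and $\phi(e)b\phi(e)=y$. This proves $(E_3)$.
\end{proof}

For $2\le m\le k$, the permutation underlying $u_m$ carries $\om_{m-2}$ to $\om_m+\alpha_0$. Define
\[
c_m=u_m^{-1}E_01_{\om_m}\in1_{\om_{m-2}}\cS1_{\om_m},\qquad
c_m^*=F_0u_m1_{\om_{m-2}}\in1_{\om_m}\cS1_{\om_{m-2}}.
\]

\begin{lem}\label{caps}
(a) $c_m^*c_m=\phi(e)$ and $c_mc_m^*=[N]1_{\om_{m-2}}$. If $m\ge3$, then $c_m\phi(T_2)c_m^*=v^N1_{\om_{m-2}}$.

(b) $c_m^*\phi(x)=\phi(\iota x)c_m^*$ for all $x\in Br_{m-2}(N)$.

(c) For $m=n-2f$ put $c_{(f)}=c_{m+2}\cdots c_{n-2}c_n$ and $c_{(f)}^*=c_n^*c_{n-2}^*\cdots c_{m+2}^*$. Then $\phi(e_{(f)})=c_{(f)}^*c_{(f)}$.
\end{lem}
\begin{proof}
Part (a) follows from the definitions, (\ref{loop}) and (\ref{zig}).

It suffices to check (b) on generators. For $x=T_i$, use $u_mt_i=t_{i+2}u_m$ and the fact that $t_{i+2}$ commutes with $F_0$. For $x=e$, note that $u_m$ is $b$ times a word in $t_3,t_4,\dots$. So $F_0u_mF_0E_0=F_0F'E'u_m=F'E'F_0u_m$ by Lemma \ref{comm}, as required.

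By (a), (b) and Lemma \ref{shift}, $c_n^*\phi(e_{(f-1)})c_n=\phi(\iota(e_{(f-1)})e)=\phi(e_{(f)})$. So (c) follows by induction.
\end{proof}

The next lemma is what allows us to work over $A$ rather than $K$.

\begin{lem}\label{factor}
Let $2\le m\le k$, let $\beta$ be as in Lemma \ref{pbw}, and let $a\ge1$. Then
\[
E_\beta^{(a)}1_{\om_m}\in\cS\,c_m\,\phi(H_m),\qquad 1_{\om_m}F_\beta^{(a)}\in\phi(H_m)\,c_m^*\,\cS .
\]
\end{lem}
\begin{proof}
In $\cS$ we have $E_\beta^{(a)}=gE_0^{(a)}g^{-1}$, where $g=g_\beta$. The element $g^{-1}$ carries $\om_m$ to a permutation $\nu$ of $\om_m$. Since the entries of $\nu$ are $0$ or $1$, we have $E_0^{(a)}1_\nu=0$ unless $a=1$ and $\nu_1=\nu_2=1$.

In that case choose $g'\in\langle t_3,\dots,t_{k-1}\rangle$ carrying $\om_m$ to $\nu$. Then $h=g'^{-1}g^{-1}1_{\om_m}$ lies in $1_{\om_m}\cS^\fl1_{\om_m}=\phi(H_m)$. As $g'$ commutes with $E_0$,
\[
E_\beta1_{\om_m}=gE_0g'h=gg'u_mc_mh .
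\]
The statement for $F_\beta$ is proved in the same way, with the order of the factors reversed.
\end{proof}

\begin{thm}\label{main}
Let $N\in\Z$, $k\ge\max(n,4)$ and $\om=\om_n$. Then
\[
\phi:Br_n(N)\longrightarrow1_\om\cS1_\om
\]
is an isomorphism of $\Z[v,v^{-1}]$-algebras. Under it, $C(\la)\cong M(\la)_\om$ for every $\la\in\Lambda_n$. If $N\ge n$, then also $C(\la)\cong\Delta(\la)_\om$.
\end{thm}
\begin{proof}
\emph{Surjectivity.} The algebra $B_n$ is spanned by the elements $1_\om yx1_\om$, where $y\in U^-$ and $x\in U^+$ are PBW basis elements as in Lemma \ref{pbw}. By comparing degrees, a non-zero element of this kind involves some $E_\beta$ if and only if it involves some $F_\beta$. If it involves none, it lies in $\phi(H_n)$. This is always so for $n\le1$.

Otherwise, the rightmost factor of $x$ is some $E_\beta^{(a)}$ and the leftmost factor of $y$ is some $F_{\beta'}^{(a')}$. So Lemma \ref{factor} gives
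\[
B_n=\phi(H_n)+\phi(H_n)\,c_n^*B_{n-2}c_n\,\phi(H_n).
\]
By induction, $B_{n-2}=\phi(Br_{n-2}(N))$. Since $c_n^*\phi(x)c_n=\phi(\iota(x)e)$, the map $\phi$ is onto.

\emph{Injectivity.} The $A$-module $Br_n(N)$ is free of rank $\sum_\la r_\la^2$. So it suffices to show that $\dim_K1_\om\cS_K1_\om\ge\sum_\la r_\la^2$. We work over $K$.

Let $V$ be the natural $\mathfrak{gl}_k$-module. Regard $V^{\otimes n}$ as a $U(\fl)$-module with the shift of weights fixed in Section \ref{S}. The module $Q'=U(\fp)\otimes_{U(\fl)}V^{\otimes n}$ has the character of $\operatorname{Sym}(\Lambda^2V^*)\otimes V^{\otimes n}$. It is finite-dimensional in each degree, hence semisimple over $U(\fl)$.

The weights of $\operatorname{Sym}(\Lambda^2V^*)$ have no positive entries. So a simple $U(\fl)$-submodule whose highest weight has a negative last entry generates, under $U(\fp)$, only constituents of the same kind. Let $Q$ be the quotient of $Q'$ by the sum of all these submodules. The constituents of $Q$ are the $V(\la)$ with $\la\in\Lambda_n$. If $|\la|=n-2f$, the multiplicity of $V(\la)$ is the classical multiplicity
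\[
\dim\operatorname{Hom}_{\mathfrak{gl}_k}\bigl(V(\la)\otimes\operatorname{Sym}^f(\Lambda^2V),V^{\otimes n}\bigr)
=\dim\bigl(V(\la)\otimes\operatorname{Sym}^f(\Lambda^2V)\bigr)_\om=r_\la .
\]
Thus $Z=U\otimes_{U(\fp)}Q$ has character $\sum_\la r_\la\ch M(\la)$. In particular $Z$ is an $\cS_K$-module, and $\dim Z_\om=\sum r_\la^2$. Since $k\ge n$, the module $V^{\otimes n}$ is generated by one vector of weight $\om$, and hence so is $Z$. This gives the required inequality.

\emph{Cell modules.} Let $|\la|=m=n-2f$. Then $M(\la)_{\om_m}=S^\la$. For $m<j\le n$ with $j\equiv m \pmod 2$, Lemmas \ref{pbw} and \ref{factor} give $M(\la)_{\om_j}=\phi(H_j)c_j^*M(\la)_{\om_{j-2}}$. By Lemma \ref{caps}(b) it follows that
\begin{equation}\label{gen}
M(\la)_\om=\phi(H_n)\,c_{(f)}^*\,S^\la .
\end{equation}

Suppose first that $m\ge1$. By Lemma \ref{caps}(a), $c_{(f)}$ has a right inverse, so it maps $M(\la)_\om$ onto $S^\la$. The ideal $J_{f+1}$ kills $M(\la)_\om$, because $\phi(e_{(f+1)})$ factors through degree $m-2$. So if $ae_{(f)}\in J_{f+1}$, then $\phi(a)c_{(f)}^*S^\la=\phi(ae_{(f)})M(\la)_\om=0$. Together with Lemma \ref{caps}(b), this shows that
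\[
C(\la)\to M(\la)_\om,\qquad ae_{(f)}\otimes s\mapsto\phi(a)c_{(f)}^*s
\]
is a well-defined homomorphism. It is onto by (\ref{gen}). Both sides are free of rank $r_\la$, so it is an isomorphism.

Now suppose that $m=0$. The element $1_{\om_0}\in\cS$ is killed by all $E_i^{(a)}$, and by the $F_i^{(a)}$ with $i\ge1$, for $a\ge1$. So $\cS1_{\om_0}$ is a quotient of $M(\emptyset)$, and $1_\om\cS1_{\om_0}=\phi(H_n)c_{(f)}^*$ by (\ref{gen}). Right multiplication by $c_{(f)}$ maps this module onto $\phi(H_ne_{(f)})$, which is isomorphic to $C(\emptyset)$ since $\phi$ is injective. We obtain a surjection $M(\emptyset)_\om\to C(\emptyset)$, and the ranks again agree.

The last assertion follows from Lemma \ref{rank}(b).
\end{proof}

\section{Decomposition numbers of $Br_n$ over a field}

Let $n\ge2$, and let $v,z,\delta$ lie in a field $\F$. All modules are now taken over $\F$, and $L(\la)$ denotes the simple head of $M(\la)$.

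The substitutions $e\mapsto-e$ and $T_i\mapsto-T_i$ change $(v,z,\delta)$ into $(v,-z,-\delta)$ and $(-v,-z,\delta)$, respectively. They preserve the cell modules and their labels. We call the parameters \emph{integral} if $(z,\delta)=\pm(v^N,[N])$ for some $N\in\Z$. For $v^2\ne1$ this means $z^2\in v^{2\Z}$. For $v^2=1$ it means $\delta\in\Z\cdot1$. In particular, $\delta=0$ is integral.

For integral parameters, $Br_n\cong Br_n(N)\otimes_A\F$, and we may replace $v$ by $-v$ without changing $N$. If $\ell<\infty$, then $N$ matters only modulo $\ell$, so \emph{we can and do choose $N\ge n$}.

Let $\Lambda_n^0$ be the set of $\ell$-restricted partitions in $\Lambda_n$, with $\emptyset$ omitted if $\delta=0$.

\subsection{Simple modules}

\begin{thm}\label{dec}
Let $\F$ be any field, let the parameters be integral, and let $k\ge\max(n,4)$. For $\mu\in\Lambda_n$, the module $D(\mu)=L(\mu)_\om$ is non-zero if and only if $\mu\in\Lambda_n^0$. In that case it is the simple head of $C(\mu)$. These modules form a complete set of non-isomorphic simple $Br_n$-modules, and
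\[
[C(\la):D(\mu)]=[M(\la):L(\mu)]\qquad(\la\in\Lambda_n,\ \mu\in\Lambda_n^0).
\]
If $N\ge n$, this number is also the Weyl module multiplicity $[\Delta(\la):L(\mu)]$.
\end{thm}
\begin{proof}
By Theorem \ref{main}, taking the $\om$-weight space is truncation by an idempotent. It is exact, it sends simple modules to simple modules or zero, and it keeps the non-zero images pairwise non-isomorphic.

The composition factors of $M(\la)$ are labelled by partitions $\mu$ with $|\mu|\equiv n\pmod 2$. Only finitely many have degree at most $n$, and the others have no weight $\om$. This gives the formula for the multiplicities. The version with $\Delta(\la)$ follows from Lemma \ref{rank}(b).

The list is complete because every simple module occurs in a cell module. A vector of weight $\om$ outside the maximal submodule of $M(\mu)$ generates $M(\mu)$, and hence generates $C(\mu)$. So a non-zero $D(\mu)$ is the head of $C(\mu)$.

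It remains to decide when $D(\mu)\neq0$. Let $|\mu|=m=n-2f$. By (\ref{gen}), $D(\mu)=\phi(H_n)c_{(f)}^*L(\mu)_{\om_m}$. If $m\ge1$ or $\delta\ne0$, then $c_{(f)}$ has a right inverse by Lemma \ref{caps}(a). So in this case $D(\mu)\ne0$ if and only if $L(\mu)_{\om_m}\ne0$. The degree $m$ part of $L(\mu)$ is the simple head of $V(\mu)$, so this happens exactly when $\mu$ is $\ell$-restricted.

Finally let $\mu=\emptyset$ and $\delta=0$, and let $x$ be the highest weight vector of $L(\emptyset)$. By (\ref{loop}), $c_2^*x=F_0x$ is killed by all $E_i^{(a)}$ with $a\ge1$. So it is zero, and $D(\emptyset)=0$.
\end{proof}

\subsection{The case where $v$ is not a root of unity}
Let $L^{\mathrm{cl}}(\xi)$ be the simple $\mathfrak{so}_{2k}(\mathbb C)$-module of highest weight $\xi$. We use three known results.
\begin{itemize}
\item[(i)] Over $K=\Q(v)$, the simple module of highest weight $\xi\in X$ has the same character as $L^{\mathrm{cl}}(\xi)$ \cite[Section 6]{AM}.
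\item[(ii)] Over any field, if $v$ is not a root of unity and $L(\xi')$ is a composition factor of $M(\xi)$, then $\xi'+\rho\in W(\xi+\rho)$. This is the Harish-Chandra theorem \cite[Chapter 6 and 8.30]{J}.
\item[(iii)] In the antispherical module of type $(D_k,A_{k-1})$, the Kazhdan--Lusztig basis element indexed by $w$ is obtained from the one indexed by $1$ by applying the Kazhdan--Lusztig generators along a reduced word for $w$. This comes from the cup diagram model of \cite{LS}, in which a generator sends each basis element to a multiple of a single basis element; see also \cite[Proposition 49]{SW}.
\end{itemize}
Properties like (iii) also underlie the independence of characteristic for Hermitian symmetric pairs in \cite{BDHN}.

\begin{prop}\label{generic}
Let $\F$ be any field and suppose that $v$ is not a root of unity. Then $\ch L(\xi)=\ch L^{\mathrm{cl}}(\xi)$ for every $\fl$-dominant $\xi\in X$.
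\end{prop}
\begin{proof}
Let $\cG$ be the free abelian group on the characters $\ch M(\xi)$. It is stable under multiplication by Weyl characters. It is also stable under the projections which keep only those $\xi$ with $\xi+\rho$ in a given $W$-orbit. Call any composite of these operators \emph{admissible}.

By (ii), the $\ch L(\xi)$ form a basis of $\cG$, and so do the $\ch L^{\mathrm{cl}}(\xi)$. Let $\cG^+$ and $\cG^+_{\mathrm{cl}}$ be the $\N$-spans of these two bases. Admissible operators preserve $\cG^+$: for projections use (ii), and for multiplications tensor with a Weyl module. It suffices to prove that $\cG^+=\cG^+_{\mathrm{cl}}$, since each basis is then the set of indecomposable elements of this monoid.

The kernel of $A\to\F$ is not a maximal ideal, since $v$ is not a root of unity. So the localization of $A$ at this kernel is a field or a discrete valuation ring. The highest weight vector of the simple module over $K$ therefore generates a free lattice over this localization. Its reduction is a quotient of $M(\xi)$, with character $\ch L^{\mathrm{cl}}(\xi)$ by (i). Thus $\cG^+_{\mathrm{cl}}\subset\cG^+$.

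For the converse, let $P(\xi)$ be the projective cover of $L^{\mathrm{cl}}(\xi)$ in the classical parabolic category $\mathcal O$. The parabolic Verma module whose highest weight is the zero element of $X$ is projective; call it $P_0$. By (iii) and the Kazhdan--Lusztig conjecture, every indecomposable projective of the principal block is obtained from $P_0$ by wall-crossing functors.

For arbitrary $\xi$, translating $P(\xi)$ to the principal block gives an indecomposable projective. Translating back gives $a$ copies of $P(\xi)$, where $a$ is the order of the stabilizer of $\xi+\rho$ (see \cite[Chapters 7 and 9]{H}). So $P(\xi)^{\oplus a}$ is obtained from $P_0$ by translation functors.

Their adjoints are again translation functors, and these act on $\cG$ by admissible operators. Also, for $Y$ in the principal block, $\dim\operatorname{Hom}(P_0,Y)$ is the multiplicity of the zero weight in $Y$. Hence there is an admissible operator $\Theta$ such that, for all $g\in\cG$,
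\[
a\cdot\bigl(\text{coefficient of }\ch L^{\mathrm{cl}}(\xi)\text{ in }g\bigr)=\text{multiplicity of the zero weight in }\Theta g .
\]
If $g\in\cG^+$, then $\Theta g\in\cG^+$ is the character of a module. So the right-hand side is non-negative. Therefore $\cG^+\subset\cG^+_{\mathrm{cl}}$.
\end{proof}

\subsection{The decomposition matrix}
Fix an \emph{even} integer $k\ge\max(n,4)$. For $\la\in\Lambda_n$, the sum of the weight $\la$ and $\rho$ is the point
\[
x(\la)=\bigl(\la_i-i+1-\tfrac N2\bigr)_{1\le i\le k}\in\mathbb R^k .
\]
If $\ell=\infty$, let $W_\ell=W$, and let $\mathcal A$ be the set of $x$ with $(x,\beta)\le0$ for all positive roots $\beta$. If $\ell<\infty$, let $W_\ell$ be the affine Weyl group generated by the reflections in the hyperplanes $(x,\beta)\in\ell\Z$, and let $\mathcal A$ be given by $-\ell\le(x,\beta)\le0$. In both cases the reflections in the walls of $\mathcal A$ are Coxeter generators of $W_\ell$. Write $l$ for the length function and $P_{y,w}$ for the Kazhdan--Lusztig polynomials.

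For $\mu\in\Lambda_n$, write $x(\mu)=w\gamma$ with $\gamma\in\mathcal A$ and $w\in W_\ell$ of minimal length. Put
\begin{equation}\label{p}
p_{\mu\la}=\sum_{\substack{y\in W_\ell,\ y\le w\\ y\gamma=x(\la)}}(-1)^{l(w)-l(y)}P_{y,w}(1)\qquad(\la\in\Lambda_n).
\end{equation}

\begin{thm}\label{formula}
Suppose that the parameters are integral, and that $\F$ has characteristic zero or $v$ is not a root of unity. Then the matrix $\mathbf p=(p_{\mu\la})_{\mu,\la\in\Lambda_n}$ is unitriangular. For $\la\in\Lambda_n$ and $\mu\in\Lambda_n^0$,
\[
[C(\la):D(\mu)]=(\mathbf p^{-1})_{\la\mu},\qquad \dim D(\mu)=\sum_{\la\in\Lambda_n}p_{\mu\la}\,r_\la .
\]
\end{thm}
\begin{proof}
By Theorem \ref{dec}, it suffices to show that for all $\mu\in\Lambda_n$
\begin{equation}\label{chi}
\ch L(\mu)=\sum_{\la\in\Lambda_n}p_{\mu\la}\ch M(\la)\qquad\text{in degrees}\le n .
\end{equation}
Every $\fl$-dominant weight below $\mu$ is a partition whose size has the parity of $n$. Those outside $\Lambda_n$ have size greater than $n$, and contribute nothing in degrees $\le n$.

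Let $\ell=\infty$. Then either $v$ is not a root of unity, or $\F$ has characteristic zero and we may take $v=1$. In both cases $\ch L(\mu)=\ch L^{\mathrm{cl}}(\mu)$, in the first case by Proposition \ref{generic}. The Kazhdan--Lusztig conjecture, with translation to the walls, says that (\ref{p}) is the coefficient of the Verma character of highest weight $\la$ in $\ch L^{\mathrm{cl}}(\mu)$ \cite[Chapter 8]{H}. For $\fl$-dominant $\la$, this is also the coefficient of $\ch M(\la)$. So (\ref{chi}) holds.

Let $\ell<\infty$, so that $\F$ has characteristic zero and $N\ge n$. After changing the sign of $v$ if necessary, $v$ has order $2\ell$. Characters of simple modules are unchanged by field extension and Galois conjugation, so we may take $v=\exp(\pi i/\ell)\in\mathbb C$.

Kazhdan and Lusztig \cite{KL} construct an equivalence between the finite-dimensional modules of this quantum group and a category of modules for the affine Lie algebra at level $-\ell-h^\vee$. It matches the Weyl modules on the two sides. In type $D_k$ with $k$ even it holds for every $\ell$; see \cite{T} and the table in the introduction of \cite{CF}.

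The characters of simple affine modules at negative level are given by \cite[Theorem 1.1]{KT}, for singular as well as regular weights. Together these results say that $\ch L(\mu)=\sum_\la p_{\mu\la}\ch\Delta(\la)$, where $\la$ runs over all dominant weights and $p_{\mu\la}$ is given by (\ref{p}). Now (\ref{chi}) follows from Lemma \ref{rank}(b).
\end{proof}

\begin{cor}
Let $\F$ be any field, let $v$ not be a root of unity, and let $z=\pm v^N$. Then $Br_n$ has the same decomposition matrix as the complex Brauer algebra $D_n(N)$, with $C(\la)$ corresponding to the standard module labelled by $\la^t$. Consequently, the decomposition numbers are $0$ or $1$ and are given by the rule of \cite{Mar,CD}, and the blocks are those described in \cite{CDM}.
\end{cor}
\begin{proof}
Apply Theorem \ref{formula} to $(\F,v)$ and to $(\mathbb C,1)$. The blocks of a cellular algebra are determined by its decomposition matrix.
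\end{proof}

\subsection{Non-integral parameters and quasi-heredity}
If the parameters are not integral, then $\delta\neq0$. By \cite{N1}, the simple modules are then the heads $D(\mu)$ of the $C(\mu)$ with $\mu\in\Lambda^0_n$. The next statement is an easy consequence of \cite{RSS,En}, and we include it for completeness.

\begin{prop}\label{nonint}
For non-integral parameters over any field, $[C(\la):D(\mu)]$ equals $[S^\la:D^\mu]$ if $|\la|=|\mu|$, and is zero otherwise.
\end{prop}
\begin{proof}
The Jucys--Murphy elements act by triangular matrices on a basis of each cell module of \cite{RSS} indexed by up-down tableaux. Suppose $v^2\ne1$. By \cite[Section 4]{RSS}, the diagonal entry of the $i$-th element lies in $(v^{2\Z}-1)/\eta$ if the $i$-th step adds a box. It lies in $(z^{-2}v^{2\Z}-1)/\eta$ if that step removes a box. If $v^2=1$, we may take $v=z=1$, and the two sets are $\Z\cdot1$ and $\Z\cdot1-\delta$ \cite{En}.

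For non-integral parameters the two sets are disjoint. If $|\la|=n-2f$, every tableau of shape $\la$ has exactly $f$ removing steps. So cell modules with different $f$ have no common composition factor.

For a fixed $f$, truncate $Br_n/J_{f+1}$ by the idempotent $\delta^{-f}e_{(f)}$. This gives $H_{n-2f}$, and it sends $C(\la)$ to $S^\la$ and $D(\mu)$ to $D^\mu$.
\end{proof}

In characteristic zero, the numbers $[S^\la:D^\mu]$ are known by Ariki's theorem \cite{Ar}. For $\ell=\infty$ they form the identity matrix. So Theorem \ref{formula} and Proposition \ref{nonint} cover all parameters in characteristic zero, and all fields when $v$ is not a root of unity.

\begin{cor}
Over any field and for all parameters, the simple $Br_n$-modules are labelled by $\Lambda_n^0$. The algebra $Br_n$ is quasi-hereditary if and only if $\ell>n$ and either $\delta\ne0$ or $n$ is odd.
\end{cor}
\begin{proof}
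The first claim is Theorem \ref{dec} for integral parameters, and is due to \cite{N1} otherwise. By \cite{KX}, a cellular algebra is quasi-hereditary exactly when it has as many simple modules as cell modules. Here this means $\Lambda_n^0=\Lambda_n$.
\end{proof}

\begin{rem}
Theorem \ref{formula} leaves out the case where $\F$ has positive characteristic and $v$ is a root of unity. There Theorem \ref{dec} still identifies each decomposition number with a multiplicity $[\Delta(\la):L(\mu)]$ in type $D_k$, but we do not evaluate it. This case contains the decomposition numbers of the symmetric groups in positive characteristic. For $v=1$, Donkin and Tange \cite{DT} have given a description in terms of tilting modules.
\end{rem}

\end{document}
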